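\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Twisted Murasugi conditions detect the periods of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillman, Livingston and Naik found conditions on the twisted Alexander polynomials of a periodic knot, for representations lifted from the quotient knot. We extend these to all representations of the quotient orbifold over any integral domain, and we prove a converse. A knot has period $q$ if and only if every characteristic finite quotient of its group has an automorphism, compatible with the meridian and longitude and of order dividing $q$, for which the twisted Murasugi congruence holds over the cyclotomic integers. This is true for all knots and all $q$.

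For prime knots the longitude is not needed. Examples show that it is needed for composite knots, and that the cyclotomic integers cannot be replaced by $\Z$ or by finite fields. We also characterize free periods.
\end{abstract}

\maketitle

\section{Introduction}

Twisted Alexander polynomials go back to Lin \cite{Lin} and Wada \cite{Wa}. Taken over all finite quotients of the knot group, they settle several questions on which the classical polynomial gives only partial information. They detect the unknot (Silver--Williams \cite{SW}), and they detect fibering and genus (Friedl--Vidussi \cite{FV1,FV2}). Here we show that the twisted form of Murasugi's conditions detects periodicity.

Let $K\subset S^3$ be an oriented knot with exterior $X$, group $\pi$, meridian $m$, longitude $l$ and abelianization $\epsilon\colon\pi\to\Z$. We say that $K$ has \emph{period} $q$ if it is preserved by a diffeomorphism $f$ of $S^3$ of order $q$ whose fixed set is a circle $A$ missing $K$. We orient the axis $A$ so that $\lambda=\lk(K,A)$ is positive; this number is prime to $q$.

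Trotter \cite{Tr} obstructed periods by studying the automorphism $f_*$ of $\pi$. Murasugi \cite{Mu} showed that the Alexander polynomial of a periodic knot satisfies a factorization and a congruence. Hillman, Livingston and Naik \cite[Theorems 3 and 4]{HLN} obtained twisted versions of both, for representations lifted from the quotient knot $\bar K$. Their factorization holds over $\Z$ or $\Q$, and their congruence over $\Z/p$. Elliot \cite{El} gave another proof of the congruence, and Boyle--Rouse \cite{BR} applied the version for free periods to the hyperbolic torsion polynomial. These are all necessary conditions. The realization results of Davis--Livingston \cite{DL} concern which polynomials occur for periodic knots, not whether a given knot is periodic.

Write $W_{K,\rho}(t)=\Delta_{K,\rho}(t)/\Delta^0_{K,\rho}(t)$ for Wada's invariant of a representation $\rho$, and $\doteq$ for equality up to a factor $\pm t^j\det\rho(g)$. With a base point on $A$, the orbifold group of $X/\langle f\rangle$ is $\Gamma=\pi\rtimes\langle f\rangle$. The representations lifted from $\bar K$ are those which extend to $\Gamma$ with $f\mapsto I$. Our first result allows any extension and any domain.

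\begin{theorem}\label{thm:formula}
Let $K$ have period $q$, let $R$ be an integral domain, and let $\rho\colon\pi\to GL_n(R)$ extend to $\Gamma$. Then there is $F\in R[t^{\pm1},s^{\pm1}]$ such that
\[
W_{K,\rho}(t)\,\det\bigl(I-t^\lambda\rho(A)\bigr)\doteq\prod_{\zeta^q=1}F(t,\zeta),
\]
the roots being counted with multiplicity. If $q$ is a power of a prime $p$, the right side is congruent to $F(t,1)^q$ modulo $pR$. If $R$ is an algebraically closed field, it is enough that $\rho\circ f_*$ be conjugate to $\rho$.
\end{theorem}

The proof is a modest extension of the one in \cite{HLN}. Our main concern is the converse, and to state it we need a condition which mentions neither $f$ nor $\bar K$. Let $\zeta_N$ be a primitive $N$th root of unity. For $\rho$ defined over $R$, call a series in $R((t))$ a \emph{$p$th power modulo $p$} if it is $\doteq$ to one whose image in $(R/pR)((t))$ is a $p$th power.

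\begin{definition}\label{def:M}
Let $G$ be the quotient of $\pi$ by a characteristic subgroup of finite index. Then $G$ satisfies the \emph{twisted Murasugi condition for $q$} if there are an automorphism $\sigma$ of $G$, an element $a\in G$, and a positive integer $\lambda$ prime to $q$ such that:
\begin{itemize}
\item[(M1)] $\sigma^q=1$, and $\sigma$ takes the pair $(m,l)$ to a conjugate pair;
\item[(M2)] $a$ and $m^\lambda$ have the same image in the abelianization of $G$;
\item[(M3)] for each prime $p\mid q$ and each representation $\rho\colon G\to GL_n(\Z[\zeta_N])$ with $\rho\circ\sigma^{q/p}=\rho$, the series $W_{K,\rho}(t)\det(I-t^\lambda\rho(a))$ is a $p$th power modulo $p$.
\end{itemize}
\end{definition}

Conditions (M1) and (M2) can always be met by taking $\sigma=1$, so it is the polynomials that make this a restriction. Condition (M3) is the congruence of \cite{HLN} with larger coefficients.

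\begin{theorem}\label{thm:main}
Let $K$ be any knot and let $q\ge2$. Then $K$ has period $q$ if and only if every characteristic finite quotient of $\pi$ satisfies the twisted Murasugi condition for $q$. If $K$ is prime, this remains true when \textup{(M1)} is weakened to the requirement that $\sigma^q=1$ and that $\sigma(m)$ be conjugate to $m$.
\end{theorem}

Thus every integer that is not a period is excluded by some finite quotient, even for a knot with Alexander polynomial $1$. The proof gives no bound on the order of that quotient. The two features of Definition \ref{def:M} that are absent from the congruence of \cite{HLN}, the longitude and the coefficients, are both necessary.

\begin{theorem}\label{thm:sharp}
\textup{(a)} The square knot does not have period $2$, but all its characteristic finite quotients satisfy the weakened condition for $q=2$.

\textup{(b)} For each prime $p$ there are prime knots without period $p$ whose characteristic finite quotients all satisfy the condition for $p$, if $\Z[\zeta_N]$ is replaced in \textup{(M3)} by $\Z$ or by the finite fields of characteristic $p$.
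\end{theorem}

Hartley's condition \cite{Ha} and its twisted form \cite[Theorem 5]{HLN} obstruct symmetries that act freely on $S^3$. Our method characterizes these too, by a condition in the spirit of Trotter's.

\begin{theorem}\label{thm:free}
A knot has free period $q$ if and only if there is an integer $r$ prime to $q$ such that every characteristic finite quotient of $\pi$ has an automorphism which fixes $m$ and $l$ and whose $q$th power is conjugation by $m^rl$.
\end{theorem}

When $X$ has a hyperbolic piece, the converses rely on a theorem in a recent preprint of Xu \cite{Xu2}, stated as (P3) below. Biswas and Singh \cite{BS} used it to show that an oriented knot is determined by its finite quotients marked with $(m,l)$; Lemma \ref{lem:iso} is a form of their boundary realization. These results do not produce symmetries of finite order of satellite knots, since the completion of a Seifert piece has many automorphisms that are not geometric. Nor do they show that $\sigma$ is nontrivial. The new steps are Propositions \ref{prop:fail} and \ref{prop:realize}, which deal with these two points. The first adapts to characteristic $p$ an idea of Liu \cite{Liu}, who used twisted Lefschetz numbers of finite quotients to separate periodic orbits.

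\medskip
\noindent\textbf{Outline of Paper.}
Section \ref{sec:wada} reviews Wada's invariant. Section \ref{sec:formula} proves Theorem \ref{thm:formula} and the necessity of the twisted Murasugi condition. Section \ref{sec:prof} collects facts about the profinite completion $\wh\pi$. In Section \ref{sec:fail} we show that the congruence cannot hold for all representations of a nontrivial knot. In Section \ref{sec:realize} we pass from cyclic extensions of $\wh\pi$ to actions on $X$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The examples are in Section \ref{sec:ex}, and free periods are treated in Section \ref{sec:free}.

\section{Review of Wada's invariant}\label{sec:wada}

Let $Y$ be a compact connected orientable $3$--manifold whose boundary is a nonempty union of tori. A spine of $Y$ gives a presentation $\langle x_0,\dots,x_k\mid r_1,\dots,r_k\rangle$ of $\pi_1Y$. For a representation $\Phi$ of $\pi_1Y$ over a field, with $\det(I-\Phi(x_0))\ne0$, put
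\[
W(Y,\Phi)=\det\bigl(\Phi(\partial r_i/\partial x_j)\bigr)_{1\le i,j\le k}\Big/\det\bigl(I-\Phi(x_0)\bigr).
\]
This is the Reidemeister torsion, or zero if the twisted complex is not acyclic. Up to a factor $\pm\det\Phi(g)$ it does not depend on the choices made \cite{Wa,KL,Tu}. We have $W_{K,\rho}=W(X,t^\epsilon\rho)$. If $\rho$ is defined over $R$, this lies in $R((t))$, as one sees by taking $x_0=m$.

We use three standard properties. For the first two see \cite{Tu,FV3,DY}, and for the third see Jiang \cite{Ji}.

\begin{itemize}
\item[(W1)] If $Y'\to Y$ is a finite cover, then $W(Y',\Phi)\doteq W(Y,\operatorname{Ind}\Phi)$.
\item[(W2)] If $Y_0$ is the exterior of a knot $A\subset Y$ and $\det(I-\Phi(A))\ne0$, then $W(Y_0,\Phi)\doteq W(Y,\Phi)\det(I-\Phi(A))$.
\item[(W3)] Let $Y$ be a mapping torus with connected fiber and fibered class $\phi\colon\pi_1Y\to\Z$, and let $\phi(y)=1$. There is a square matrix $H$, whose entries are integer combinations of elements of $\phi^{-1}(1)$, such that
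\[
W(Y,\Phi)\doteq\frac{\det(I-\Phi(H))}{\det(I-\Phi(y))},\qquad [y]-[\tr H]=\sum_c\ind(c)\,[g_c].
\]
The second equation holds in the free abelian group on the conjugacy classes of $\pi_1Y$. The sum is over the essential fixed point classes $c$ of the monodromy, and $g_c\in\phi^{-1}(1)$ is the closed orbit through a point of $c$. Distinct classes give nonconjugate elements $g_c$.
\end{itemize}

\section{Murasugi's conditions for representations of the quotient orbifold}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $Y$ and $\bar Y$ be the exteriors of $K\cup A$ and of the quotient link $\bar K\cup\bar A$. The group $\Gamma$ is obtained from $\pi_1\bar Y$ by killing the $q$th power of a meridian $\mu$ of $\bar A$. Let $\tilde\rho$ be the extension of $\rho$, and let $\epsilon$ and $\kappa$ denote linking number with $\bar K$ and $\bar A$. Put
\[
F(t,s)=W(\bar Y,t^\epsilon s^\kappa\tilde\rho).
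\]
Taking $x_0=m$ shows that $F$ is a Laurent polynomial in $s$ with coefficients in $R((t))$. Taking $x_0=\mu$ shows that $F\cdot\det(I-s\tilde\rho(\mu))\in R[t^{\pm1},s^{\pm1}]$. The second factor lies in $1+sR[s]$, so induction on the exponent of $s$ gives $F\in R[t^{\pm1},s^{\pm1}]$.

The cover $Y\to\bar Y$ is defined by $\kappa$ modulo $q$. Hence the representation induced from $t^\epsilon\rho$ is obtained by substituting for $s$ the $q\times q$ cyclic permutation matrix $\Sigma$. Putting $\Sigma$ in triangular form and applying (W2) and (W1), we get
\[
W_{K,\rho}(t)\det(I-t^\lambda\rho(A))\doteq W(Y,t^\epsilon\rho)\doteq\prod_{\zeta^q=1}F(t,\zeta)=\det F(t,\Sigma).
\]
If $q$ is a power of $p$, then $\Sigma$ is conjugate over $\F_p$ to a unipotent triangular matrix. This gives the congruence.

Finally let $R$ be an algebraically closed field, and let $\rho\circ f_*$ be conjugate to $\rho$. The left side of the formula depends only on the composition factors of $\rho$, and $f$ permutes these. Let $V$ be one whose orbit has length $d$. By Schur's lemma an intertwiner for $f^d$ can be scaled so that its $(q/d)$th power is $I$. Thus $V$ extends to $\pi\rtimes\langle f^d\rangle$. Inducing to $\Gamma$ extends the sum of the orbit of $V$. So the semisimplification of $\rho$ extends to $\Gamma$.
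\end{proof}

When $\tilde\rho(f)=I$, property (W2) gives $F(t,1)\doteq W_{\bar K,\bar\rho}(t)\det(I-t^\lambda\rho(A))$, and we recover Theorems 3 and 4 of \cite{HLN}.

The necessity in Theorem \ref{thm:main} follows. Take for $\sigma$ the automorphism induced by $f_*$, and for $a$ the image of $A$. Conditions (M1) and (M2) are clear. Condition (M3) is Theorem \ref{thm:formula} for the symmetry $f^{q/p}$, which has the same axis.

\section{Profinite completions of knot groups}\label{sec:prof}

The unknot has every period and every free period, so from now on $K$ is nontrivial. Let $P=\langle m,l\rangle\cong\Z^2$. Bars over subgroups denote closures, and $\wh H_1=H_1\otimes\wh\Z$. Homomorphisms to $\Z$ or to finite groups are extended to completions without change of notation. An element $g$ of a profinite group factors uniquely in $\cl g$ as $g_pg_{p'}$, with $g_p$ of pro-$p$ order and $g_{p'}$ of order prime to $p$.

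\subsection{The JSJ decomposition}
The JSJ tori cut $X$ into pieces, indexed by a finite tree. Its root is the piece $M$ containing $T_0=\partial X$. The other boundary tori $T_1,\dots,T_k$ of $M$ bound the exteriors $X_i$ of nontrivial knots, the \emph{companions}, with meridians $m_i$ and longitudes $l_i$. Either $M$ is hyperbolic, or it is one of the following Seifert manifolds, with regular fiber $h$ and base orbifold group $B$; see Budney \cite{Bu}.

\begin{itemize}
\item A \emph{torus knot exterior}. Here $k=0$, $B=\Z/b*\Z/c$ with $b,c\ge2$ coprime, and $h=l\pm bc\,m$.
\item A \emph{cable space}. Here $k=1$, $B=\Z/w*\Z$ with $w\ge2$, and $h=rm_1+wl_1=rw\,m+l$ with $r$ prime to $w$. In $H_1(M)=\Z m\oplus\Z l_1$ we have $m_1=wm$ and $l=wl_1$.
\item A \emph{composing space} $S\times S^1$, where $S$ is a disc with $k\ge2$ holes. Here $h=m=m_i$, the curves $l$ and $l_i$ are the boundary circles of $S$, and $l=\sum l_i$ in $H_1(M)$. This case occurs exactly when $K$ is composite.
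\end{itemize}

We rely on the following results.

\begin{itemize}
\item[(P1)] The group $\wh\pi$ is torsion free. The closure in $\wh\pi$ of the group of a JSJ torus, a piece or a companion is its profinite completion. There is an action of $\wh\pi$ on a profinite tree $\mathcal T$, whose vertex and edge stabilizers are the conjugates of the completed groups of the pieces and tori. An isomorphism between the completions of two knot groups induces an equivariant isomorphism of these trees, preserving the hyperbolic and the Seifert vertices. See \cite{AFW,WZ1,WZ3,Wi} and \cite[Theorem 5.5]{Xu1}.
\item[(P2)] In the completed group of a hyperbolic piece, the closures of the boundary subgroups form a malnormal family. The completed group of a Seifert piece has center $\cl h$ and central quotient $\wh B$, and the closures of the boundary subgroups of $B$ form a malnormal family in $\wh B$. See \cite[Sections 3 and 4]{WZ2}. The finite free factors of $\wh B$ are malnormal, and every finite subgroup of $\wh B$ is conjugate into one of them \cite{Ri}.
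\item[(P3)] (Xu \cite{Xu2}.) Every isomorphism between the completed groups of two cusped finite volume orientable hyperbolic $3$--manifolds is, up to an inner automorphism, induced by an isometry. Moreover $\Out(\pi_1M)\to\Out(\wh{\pi_1M})$ is an isomorphism for such a manifold $M$.
\end{itemize}

A subgroup fixing two vertices of $\mathcal T$ fixes an edge at each of them \cite{Ri}. So a vertex is determined by its stabilizer, and the isomorphism of trees in (P1) is unique. By (P2), distinct edges at a vertex have distinct stabilizers. Also $\overline P$ fixes exactly one vertex, the \emph{root vertex}, and is its own normalizer in $\wh\pi$.

The completed group of the companion at an edge $e$ leaving the root vertex can be read off from $\mathcal T$. It is generated by the stabilizers of the vertices reached by finite paths that start with $e$ and project to paths leading away from the root. An isomorphism preserving the root vertex therefore preserves the companion subgroups.

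\subsection{Centralizers}

\begin{lemma}\label{lem:cent}
Let $\gamma\in\pi$ and $x\in\cl\gamma$. Suppose that either
\begin{itemize}
\item[(a)] $\gamma$ is a primitive nonperipheral element of the group of a hyperbolic piece and $x\ne1$, or
\item[(b)] $\gamma$ is an exceptional fiber of a Seifert piece and $x\notin\cl h$.
\end{itemize}
Then $x$ fixes exactly one vertex of $\mathcal T$, and its centralizer in $\wh\pi$ is $\cl\gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of the piece. It is enough to show that, in $\wh\Lambda$, the element $x$ has centralizer $\cl\gamma$ and is not conjugate into the closure of a boundary subgroup. In case (b) this follows from (P2), because $x$ maps to a nontrivial element of a finite free factor of $\wh B$.

In case (a), let $Q$ be any finite quotient of $\Lambda$. The map $\Lambda\to Q$ factors through the group $\Lambda'$ of a closed hyperbolic orbifold obtained by arbitrarily long orbifold Dehn fillings. For long fillings, $\gamma$ remains a primitive closed geodesic disjoint from the cores. Then $\langle\gamma\rangle$ and the images of the cusp groups form an almost malnormal family of quasiconvex subgroups of $\Lambda'$.

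The group $\Lambda'$ is virtually special \cite{Ag}. Hence $\cl\gamma\cong\wh\Z$ embeds in $\wh{\Lambda'}$, and the closures of this family are almost malnormal by \cite[Corollary 3.4]{WZ2}. The image of $x$ has infinite order. So $x$ is not conjugate into the closure of a cusp group, and the image in $Q$ of its centralizer lies in the image of $\langle\gamma\rangle$. Since $Q$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Isomorphisms}
The next lemma is essentially in \cite{BS}, where the Seifert pieces are handled using \cite{Xu1}. We give a direct proof in the form that we need. Primes denote the objects attached to a second nontrivial knot $K'$.

\begin{lemma}\label{lem:iso}
Let $\Psi\colon\wh\pi\to\wh{\pi'}$ be an isomorphism with $\Psi(P)=P'$. Then $\Psi|_P$ is induced by a diffeomorphism $X\to X'$, and $\Psi(m,l)=(\pm m',\pm l')$. The maps $\wh H_1(T_i)\to\wh H_1(T'_j)$ determined by $\Psi$ are likewise induced by diffeomorphisms $X_i\to X'_j$.
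\end{lemma}

\begin{proof}
The statement about $(m,l)$ follows from the first by the Gordon--Luecke theorem \cite{GL}. We induct on the number of pieces. The map $\Psi$ preserves the root vertex, the companion subgroups, and the type of $M$. Since $l$ generates the kernel of $\epsilon|_P$, we have $\Psi(l)=\delta l'$ with $\delta=\pm1$. If $M$ is Seifert, then $\Psi(h)=\pm h'$, and $\Psi$ preserves the orders of the cone points by (P2).

If $M$ is hyperbolic, (P3) gives an isometry $M\to M'$. The completed boundary groups are abelian and self-normalizing, so this isometry induces the same maps as $\Psi$ on all boundary tori. By induction it extends over the $X_i$.

If $M$ is a composing space, then $\Psi(l_i)$ is a $\wh\Z$--multiple of some $l_j'$, since $l_i$ generates the kernel of $\wh H_1(T_i)\to\wh H_1(X_i)$. The relation $l=\sum l_i$ shows that the multiple is $\delta$. These maps are induced by a product diffeomorphism $M\to M'$, which extends over the $X_i$ by induction.

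If $M$ is a cable space, then $H_1(T_0)$ and $H_1(T_1)$ have finite index in $H_1(M)$. So the map on $\wh H_1(T_1)$ has a matrix with entries in $\Q\cap\wh\Z=\Z$. By induction it comes from a diffeomorphism $X_1\to X_1'$, which preserves meridians up to sign. It also preserves the slope of the fiber, so it extends over the cable spaces. The extension agrees with $\Psi$ on $H_1(M)$, and hence on $P$.

If $M$ is a torus knot exterior, write $h=l+em$ and $h'=l'+e'm'$, where $|e|=|e'|\ge6$. Let $\Psi(m)=\delta'm'+jl'$. The coefficient of $l'$ in $\Psi(h)$ is $\delta+ej=\pm1$. So $j=0$ and $e'=\delta\delta'e$. Thus $K'$ is $K$ or its mirror image according to the sign of $\delta\delta'$. Torus knots are invertible, so the required diffeomorphism exists.
\end{proof}

\section{Failure of the congruence for the identity automorphism}\label{sec:fail}

Here we show that (M3) forces $\sigma^{q/p}$ to be nontrivial in large quotients.

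\begin{proposition}\label{prop:fail}
Let $K$ be nontrivial, let $p$ be prime, and let $\lambda$ be a positive integer prime to $p$. Let $a\in\wh\pi$ with $\epsilon(a)=\lambda$. Then there is a representation $\rho\colon\pi\to GL_n(\Z[\zeta_N])$ with finite image such that $W_{K,\rho}(t)\det(I-t^\lambda\rho(a))$ is not a $p$th power modulo $p$.
\end{proposition}

Assume throughout this section that there is no such representation. We will show that $a$ must then account for too many closed orbits.

Let $Y\to X$ be a finite cover which fibers as in (W3), with group $\Lambda$ and fibered class $\phi$. Let $d_1,\dots,d_\nu$ be the lengths of the orbits of $a$ on $\pi/\Lambda$, and let $a_i\in\wh\Lambda$ be the corresponding conjugates of $a^{d_i}$. Call a fixed point class $c$ \emph{isolated} if $\ind(c)$ is prime to $p$ and the centralizer of $(g_c)_{p'}$ in $\wh\Lambda$ is $\cl{g_c}$.

\begin{lemma}\label{lem:count}
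If $c$ is isolated, then $(g_c)_{p'}$ is conjugate in $\wh\Lambda$ into some $\cl{a_i}$. There are at most $\nu$ isolated classes.
\end{lemma}

\begin{proof}
We first show that $(g_{c'})_{p'}$ is not conjugate to $(g_c)_{p'}$ when $c'\ne c$. If it were, $g_{c'}$ would be conjugate into the centralizer $\cl{g_c}$. Since $\phi(g_{c'})=\phi(g_c)=1$, it would be conjugate to $g_c$ in $\wh\Lambda$. But $\Lambda$ is conjugacy separable \cite{HWZ}, so this contradicts (W3).

Suppose that $(g_c)_{p'}$ is conjugate into no $\cl{a_i}$. Choose a finite quotient $Q$ of $\Lambda$ in which this remains true, and in which $(g_c)_{p'}$ is conjugate to no other $(g_{c'})_{p'}$. Let $\Bbbk=\overline{\F}_p$, and let $\chi\colon Q\to\Bbbk$ be the indicator function of the elements whose $p'$--part is conjugate to $(g_c)_{p'}$. Then $\chi$ vanishes on all powers of the $a_i$ and on the $g_{c'}$ with $c'\ne c$.

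The traces of $\Bbbk Q$--modules span the class functions that depend only on $p'$--parts. By Brauer's induction theorem and the surjectivity of the decomposition map \cite[Chapters 10, 16, 18]{Se}, the traces of monomial modules already span them. So
\[
\chi=\sum_Ve_V\tr V,\qquad e_V\in\Bbbk,
\]
where each $V$ is a monomial representation of $Q$ over $\Bbbk$. We lift the entries of $V$, and elements $z\in\Bbbk^\times$, to complex roots of unity of order prime to $p$.

Choose $y$ in (W3) with $\epsilon(y)\ne0$. This is possible because $\phi^{-1}(1)$ generates $\Lambda$. Let $w_V(s,t)\in\Bbbk(s,t)$ be the quotient of determinants in (W3) for $\Phi=s^\phi t^\epsilon V$. Then
\begin{equation}\label{eq:lef}
w_V(s,t)=1+s\sum_{c'}\ind(c')\,t^{\epsilon(g_{c'})}\tr V(g_{c'})+O(s^2).
\end{equation}

For $z\in\Bbbk^\times$, let $\rho$ be the representation of $\pi$ induced from $(z\zeta_{p^2})^\phi\,V$. It has finite image, and is defined over $\Z[\zeta_N]$ with $N/p^2$ an integer prime to $p$. Map this ring to $\Bbbk[\eta]/(\eta^2)$, sending $\zeta_{p^2}$ to $1+\eta$ and reducing the roots of unity of order prime to $p$. Every root of unity goes into $\Bbbk^\times(1+\F_p\eta)$, and every $p$th power of a series goes into $\Bbbk((t))$. By (W1) and our assumption,
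\[
w_V\bigl(z(1+\eta),t\bigr)\prod_{i=1}^\nu\det\Bigl(I-t^{\lambda d_i}\bigl(z(1+\eta)\bigr)^{\phi(a_i)}V(a_i)\Bigr)\in(1+\F_p\eta)\,\Bbbk((t)).
\]
For all but finitely many $z$ we have $w_V(z,t)\ne0$, and the logarithmic derivative in $\eta$ gives
\[
\frac{z\,\partial_sw_V(z,t)}{w_V(z,t)}-\sum_{i=1}^\nu\sum_{j\ge1}\phi(a_i)\,z^{j\phi(a_i)}\tr V(a_i^j)\,t^{j\lambda d_i}\in\F_p .
\]
Multiply by $e_V$ and sum over $V$. The double sums cancel, because $\chi(a_i^j)=0$. Hence the rational function
\[
\sum_Ve_V\,s\,\partial_sw_V/w_V
\]
takes its values at $s=z$ in a fixed finite subset of $\Bbbk$. One value occurs for infinitely many $z$, so the function is constant. But by \eqref{eq:lef} its coefficient of $s$ is $\ind(c)\,t^{\epsilon(g_c)}\ne0$. This proves the first assertion.

If $\cl{a_i}$ contains a conjugate of $(g_c)_{p'}$, then $\phi$ maps the $p'$--part of this procyclic group onto the $p'$--part of $\wh\Z$, and hence does so isomorphically. So $\cl{a_i}$ contains only one element on which $\phi$ takes the value $\phi((g_c)_{p'})$ and which is equal to its own $p'$--part. By the first paragraph, distinct isolated classes therefore give distinct indices $i$.
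\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
We put monodromies in the standard form of Jiang and Guo \cite{JG}. A nonsingular fixed point in the interior of a pseudo-Anosov component is then a fixed point class by itself, of index $\pm1$. The center of a nontrivial rotation in a periodic component is a class by itself, of index $1$.

Suppose first that $X$ has a hyperbolic piece. Then some finite cover $Y_0$, of degree $d$ say, is fibered \cite{Ag,PW,AFW}, and its monodromy has a pseudo-Anosov component. Let $Y$ be the $n$--fold cyclic cover of $Y_0$, where $n$ runs through the multiples of the period of that component. The number of nonsingular fixed points of the monodromy of $Y$ in the interior of the component grows exponentially with $n$.

For each such point, $g_c$ is a nonperipheral element of the group of a hyperbolic piece, and so is a power of some $\gamma$ as in Lemma \ref{lem:cent}(a). Since $\phi(g_c)=1$, it generates $\langle\gamma\rangle\cap\Lambda$. Thus $c$ is isolated. But $\nu\le nd$, and this contradicts Lemma \ref{lem:count} for large $n$.

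Now suppose that all pieces are Seifert. Then $K$ is built from the unknot by cabling and connected sum. So it is fibered, and $\epsilon$ is nonzero on every Seifert fiber. An innermost piece is a torus knot exterior, with exceptional fibers $x$ and $y$ of orders $b$ and $c$. With suitable orientations, $\epsilon(x)=ce$ and $\epsilon(y)=be$ for some $e>0$. We may assume that $p\nmid c$.

Let $Y$ be the cyclic cover of $X$ of degree $n=be$. The fiber $y$ has $n$ lifts, each meeting the fiber surface of $Y$ once, at the center of a rotation of order $c$. Since $y_{p'}\notin\cl h$, Lemma \ref{lem:cent}(b) shows that these $n$ classes are isolated. Here $\nu=\gcd(n,\lambda)$, so Lemma \ref{lem:count} gives $n\mid\lambda$. In particular $p\nmid b$, and the same argument applies to $x$.

It follows that $x_{p'}$ and $y_{p'}$ are both conjugate into $\cl a$. So a conjugate of $x_{p'}$ commutes with $y_{p'}$, and lies in $\cl y$. As $x_{p'}$ fixes only one vertex, the conjugating element lies in the completed group of the piece. Then an element of order $b$ in $\wh B$ is conjugate into $\Z/c$, which is impossible.
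\end{proof}

\section{Realizing cyclic extensions}\label{sec:realize}

\subsection{Automorphisms of the base}
A diffeomorphism of finite order of a connected surface is the identity if it fixes a boundary circle pointwise. We need a profinite version of this.

\begin{lemma}\label{lem:newman}
Let $B$ be the base group of a Seifert piece. Let $\tau$ be an automorphism of $\wh B$ of finite order which permutes the conjugacy classes of the closed boundary subgroups and fixes one of these subgroups pointwise. Then $\tau=1$.
\end{lemma}

\begin{proof}
We may assume that $\tau^p=1$ with $p$ prime. Let $B_n$ be the intersection of the subgroups of $B$ of index at most $n$. For large $n$ it is the group of a surface of genus $g\ge2$. The automorphism $\tau$ preserves $\wh{B_n}$, permutes its boundary classes, and fixes one boundary element. Kill the other boundary classes and pass to the maximal pro-$p$ quotient. We obtain an action of $\tau$ on a free pro-$p$ group $\mathcal F$ of rank $2g$ which fixes $\partial=\prod_{i=1}^g[x_i,y_i]$.

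By Scheiderer's theorem \cite{Sc}, the fixed subgroup of a finite $p$--group of automorphisms of $\mathcal F$ is a free factor. The retraction onto this factor fixes $\partial$, and so fixes the unimodular class of $\partial$ in $\bigwedge^2\mathcal F^{ab}$. It is therefore onto $\mathcal F^{ab}$, and the factor is all of $\mathcal F$.

Thus $\tau$ acts trivially on $\mathcal F^{ab}=H_1(\Sigma;\Z_p)$, where $\Sigma$ is the closed surface obtained by capping off the boundary. Consequently $x$ and $\tau(x)$ act on this module in the same way, for every $x\in\wh B$. The deck group $B/B_n$ acts faithfully on it, since $g\ge2$. So $\tau$ is trivial on $B/B_n$ for all large $n$.
\end{proof}

\subsection{Boundary data}
Let $C$ be a cyclic group of order $q$. The class of an extension of $C$ by an abelian group is represented by the $q$th power of a lift of a generator. For a $C$--lattice $L$ we have $H^2(C;L)=H^2(C;L\otimes\wh\Z)$. This group is $L/qL\cong\operatorname{Hom}(C,L\otimes\Q/\Z)$ if the action is trivial, and is zero if a generator acts as $-1$.

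A smooth action of $C$ on a torus $T$, not necessarily faithful, determines an action on $H_1(T)$ and a class in $H^2(C;H_1(T))$. The class is that of the group of lifts to the universal cover. Every such action is conjugate to an affine one. Hence two actions with the same data are conjugate by a diffeomorphism isotopic to the identity. When the action on $H_1(T)$ is trivial, the class is the translation vector.

\begin{definition}
A \emph{peripheral extension} is an extension $1\to\wh\pi\to E\to C\to1$ of profinite groups in which the normalizer $E_0$ of $\overline P$ maps onto $C$ and normalizes $P$. Then $E_0$ is an extension of $C$ by $\overline P$. The \emph{boundary data} of $E$ are the resulting action of $C$ on $P$ and the class $u_0\in H^2(C;P)$.
\end{definition}

\begin{proposition}\label{prop:realize}
For every peripheral extension $E$ there is a smooth action of $C$ on $X$ whose restriction to $\partial X$ has the boundary data of $E$.
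\end{proposition}

\begin{proof}
We induct on the number of pieces. The group $E$ acts on $\mathcal T$, and the stabilizer $E_M$ of the root vertex is an extension of $C$ by $\wh{\pi_1M}$. So $C$ permutes the tori $T_i$, and by Lemma \ref{lem:iso} it induces maps between the lattices $H_1(T_i)$. Let $C_i$ be the stabilizer of $T_i$. The stabilizer $E_i$ of a corresponding edge is an extension of $C_i$ by $\wh H_1(T_i)$. Let $u_i\in H^2(C_i;H_1(T_i))$ be its class.

It suffices to find an action of $C$ on $M$ with the same permutation of the $T_i$, the same maps on their homology, and the same classes $u_0,\dots,u_k$. To see this, choose one torus $T_i$ in each orbit. The product of $E_i$ with the companion subgroup is a peripheral extension for $X_i$. By induction $C_i$ acts on $X_i$ with the same data on $T_i$, so we can attach $C\times_{C_i}X_i$ to $M$ equivariantly. By the last statement of Lemma \ref{lem:iso}, the identity of $M$ extends to a diffeomorphism from the resulting manifold to $X$.

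We use the following observation repeatedly.

\smallskip
\noindent$(*)$ \emph{If $D\le C$ preserves $T_i$ and $T_j$, then $u_i|_D$ and $u_j|_D$ have the same image in $H^2(D;H_1(M))$.}
\smallskip

\noindent Indeed, both images are the class of the extension of $D$ by $\wh H_1(M)$ obtained from $E_M$.

\medskip\noindent\textbf{Case 1: $M$ is hyperbolic.}
By (P3) and Mostow--Prasad rigidity, the outer action of $C$ on $\wh{\pi_1M}$ comes from an isometric action on $M$. The center of $\wh{\pi_1M}$ is trivial by (P2), so an extension is determined by its outer action. Hence $E_M$ is the completion of the group of lifts of this isometric action, and the data agree.

\medskip\noindent\textbf{Case 2: $M=S\times S^1$ is a composing space.}
By the proof of Lemma \ref{lem:iso}, an element $g\in C$ acts by $h\mapsto\delta'(g)h$, $l\mapsto\delta(g)l$ and $l_i\mapsto\delta(g)l_{gi}$, for characters $\delta,\delta'\colon C\to\{\pm1\}$. Write $u_0=\alpha h+\beta l$. Apply $(*)$ and project $H_1(M)=\Z h\oplus\bigoplus\Z l_i$ to its summands. This gives
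\begin{equation}\label{eq:comp}
u_i=\alpha|_{C_i}h+\beta|_{C_i}l_i,\qquad \beta|_{C_i\cap C_j}=0\quad(1\le i<j\le k).
\end{equation}

Let $C$ act on a circle with data $(\delta,\beta)$, and let $D$ be the kernel. Over $D$, the extension $E_0/\cl h$ of $\cl l$ is central and split. So $D$ lifts to a finite subgroup of $E_M/\cl h$ which centralizes $l$. By Lemma \ref{lem:newman} this subgroup centralizes $\wh B$. Hence $D$ fixes every hole of $S$.

If $\delta$ is nontrivial, then $C/D$ has order $2$, and its action on the holes is realized by a reflection of $S$. If $\delta$ is trivial, \eqref{eq:comp} gives $C_i\cap C_j=D$ for $i\ne j$. Since $C$ is abelian, either $C=D$, or $C/D$ fixes at most one hole and permutes the others freely. This is realized by the rotation of $S$ through $\beta$. In either case, take the product with an action on $S^1$ having data $(\delta',\alpha)$. By \eqref{eq:comp}, the product has the required classes.

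\medskip
In the two remaining cases, $C$ acts diagonally on $P$ and preserves $h$ up to sign. So a generator acts as $\pm1$ on all boundary lattices. If it acts as $-1$, all classes vanish, and we let it act as the standard involution of $M$ that reverses fiber and base.

Suppose then that it acts trivially. It suffices to show that the classes $u_i$ all equal $\theta h$ for one $\theta\in H^2(C;\Z)$. For then we can let $C$ act through the circle action on $M$.

\medskip\noindent\textbf{Case 3: $M$ is a cable space.}
Let $M'\to M$ be the $w$--fold cyclic cover defined by $m\mapsto1$, $l_1\mapsto0$. Then $M'$ is the product of a circle and a disc with $w$ holes. The holes give the lifts of $T_1$, and the outer torus $T_0'$ covers $T_0$.

Since $C$ acts trivially on $H_1(M)$, the group $E_M/\wh{\pi_1M'}$ is a central extension of a cyclic group, and so is abelian. Therefore $E'=\wh{\pi_1M'}\cdot E_1$ is normal in $E_M$. It is an extension of $C$ by $\wh{\pi_1M'}$. It preserves one lift of $T_1$ and acts trivially on its homology. By normality the same is true for every lift, so $C$ acts trivially on $H_1(M')$.

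Write $H_1(M')=\Z h\oplus\Z e_1\oplus\dots\oplus\Z e_w$, where the $i$th lift has homology $\Z h\oplus\Z e_i$. Applying $(*)$ in $M'$ to two different lifts gives $u_1=\theta h$. The lattice $H_1(T_0')$ is a direct summand of $H_1(M')$, so the class of $E'$ at $T_0'$ is also $\theta h$. Its image in $H^2(C;H_1(T_0))$ is $u_0$. Thus $u_0=\theta h$.

\medskip\noindent\textbf{Case 4: $M$ is a torus knot exterior.}
Homology does not detect the class here, and we use a rigid representation instead. Write
\[
\pi=\langle x,y,h\mid h\text{ central},\ x^b=h^u,\ y^c=h^v\rangle,\qquad uc+vb=1,\quad m=xy .
\]
Let $g\in E_0$ lift a generator of $C$, and write $g^q=m^jh^{j'}$ with $j,j'\in\wh\Z$. We must show that $q$ divides $j$.

Conjugation by $g$ is an automorphism $\psi$ of $\wh\pi$ which fixes $m$ and $h$, and so preserves $\epsilon$. By (P2), $\psi(x)$ is conjugate into the closure of $\langle x,h\rangle\cong\Z$, on which $\epsilon$ is injective. So $\psi(x)$ is conjugate to $x$. Likewise $\psi(y)$ is conjugate to $y$.

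Put $\xi=\zeta_{2b}^u$, $\xi'=\zeta_{2c}^v$, and
\[
\omega=\xi+\xi^{-1}-\xi'-\xi'^{-1}=\xi^{-1}(1-\xi\xi')(1-\xi/\xi').
\]
The squares of $\xi\xi'$ and $\xi/\xi'$ have order $bc$, which is not a prime power. So $\omega$ is a unit of $\Z[\xi,\xi']$. Writing $U^z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$, define
\[
\rho(m)=U^1,\qquad\rho(x)=\begin{pmatrix}\xi&0\\ \omega&\xi^{-1}\end{pmatrix},\qquad\rho(h)=-I.
\]
Then $\rho(y)=\rho(x)^{-1}U^1$ has trace $\xi'+\xi'^{-1}$, so the relations hold. Reduce to the finite ring $R=\Z[\xi,\xi']/(q)$, and extend $\rho$ to $\wh\pi$.

For any $Z\in SL_2(R)$, the lower left entry of $Z$ is $\tr Z-\tr(Z^{-1}U^1)$. Hence $\rho(\psi(x))$ has the same trace and the same lower left entry $\omega$ as $\rho(x)$. Such a matrix is determined by its upper left entry, and conjugation by $U^z$ adds $z\omega$ to that entry. It follows that $\rho\circ\psi=U^z\rho\,U^{-z}$ for some $z\in R$, and so $\rho\circ\psi^q=\rho$. But $\psi^q$ is conjugation by $m^j$. Thus $j\omega=0$ in $R$, and $q$ divides $j$.
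\end{proof}

The action just constructed need not be faithful. The next lemma controls its kernel.

\begin{lemma}\label{lem:faithful}
In a peripheral extension $E$, an element $\tau$ of finite order which centralizes $\overline P$ centralizes $\wh\pi$.
\end{lemma}

\begin{proof}
The element $\tau$ lies in $E_M$, and its image $D$ in $C$ has trivial boundary data. We first show that $\tau$ centralizes $\wh{\pi_1M}$.

If $M$ is hyperbolic, the isometric action of $D$ in Case 1 is trivial on $T_0$, and hence on $M$. So $\tau$ acts as conjugation by an element of $\wh{\pi_1M}$. A power of that element is central, and so trivial. As $\wh\pi$ is torsion free, the element is trivial.

If $M$ is Seifert, $\tau$ acts trivially on $\wh B$ by Lemma \ref{lem:newman}. So it acts by $x\mapsto xh^{\kappa(x)}$ for a homomorphism $\kappa$ to $\wh\Z$ with $\kappa(h)=0$. Since $\tau$ has finite order, $\kappa=0$.

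Now $\tau$ centralizes the stabilizer of each edge at the root vertex, and therefore fixes that edge. By induction it centralizes each companion subgroup. These subgroups and $\wh{\pi_1M}$ generate $\wh\pi$.
\end{proof}

\section{Sufficiency of the twisted Murasugi condition}\label{sec:main}

We now complete the proof of Theorem \ref{thm:main}. Suppose that all characteristic finite quotients of $\pi$ satisfy the condition for $q$.

\medskip\noindent\textbf{Step 1: passing to the limit.}
Let $G_n$ be the quotient of $\pi$ by the intersection of its subgroups of index at most $n$. Fix a prime $p\mid q$. For the trivial representation, (M3) says that $\Delta_K(t)(1-t^\lambda)/(1-t)$ is a $p$th power in $\F_p(t)$, up to a power of $t$. Now $\Delta_K\not\equiv0$ modulo $p$, and $1-t^\lambda$ has simple roots when $p\nmid\lambda$. So this determines $\lambda$, which is therefore independent of $n$.

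The kernel of $G_{n+1}\to G_n$ is characteristic, and a solution $(\sigma,a)$ for $G_{n+1}$ induces one for $G_n$. An inverse limit of nonempty finite sets is nonempty. We obtain an automorphism $\sigma$ of $\wh\pi$ with $\sigma^q=1$, taking $(m,l)$ to a conjugate pair. We also obtain $a\in\wh\pi$ with $\epsilon(a)=\lambda$, such that (M3) holds for all representations with finite image. By Proposition \ref{prop:fail},
\begin{equation}\label{eq:nontriv}
\sigma^{q/p}\ne1\quad\text{for every prime }p\mid q.
\end{equation}

\medskip\noindent\textbf{Step 2: constructing a symmetry.}
Let $C=\langle\sigma\rangle\cong\Z/q$. Then $E=\wh\pi\rtimes C$ is a peripheral extension with trivial action on $P$. Write its class as $u_0=\alpha m+\beta l$. The image of $u_0$ in $H^2(C;H_1(X))$ is $\alpha$, and $E$ splits, so $\alpha=0$.

We claim that $\beta\colon C\to\Q/\Z$ is injective. Otherwise it vanishes on $\sigma^{q/p}$ for some $p$. Then there is an element $\tau=g\sigma^{q/p}$ of order $p$, with $g\in\wh\pi$, which centralizes $\overline P$. By Lemma \ref{lem:faithful} it centralizes $\wh\pi$. In particular it commutes with $g$, so $g^p=1$ and $g=1$. This contradicts \eqref{eq:nontriv}.

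By Proposition \ref{prop:realize}, $C$ acts on $X$, and acts faithfully on $\partial X$ by translations in the direction of $l$. Extend this over a neighborhood of $K$ by rotating along the core. We get an orientation preserving action of $C$ on $S^3$ which is free on $K$.

\medskip\noindent\textbf{Step 3: finding the axis.}
Let $\Gamma$ be the group of lifts of the action to the universal cover of $X$. Since $\alpha=0$, the map $\epsilon$ extends to a homomorphism $\Gamma\to\Z$.

Let $D\le C$ have prime order $p$. If $D$ acted freely on $S^3$, then $H_1(X)\to H_1(X/D)\cong\Z$ would be multiplication by $p$ \cite[Section 11]{HLN}, and $\epsilon$ could not extend. So by Smith theory $D$ fixes a circle $A$, and $K$ has period $p$ with axis $A$. Theorem \ref{thm:formula} and the uniqueness of $\lambda$ in Step 1 give $\lk(K,A)=\lambda$.

The group $C$ preserves $A$, and preserves its orientation because $\lambda\ne0$. It therefore acts on $A$ through a rotation group of some order $d\mid q$. Choose $g\in\Gamma$ which translates a lift of $A$ through $1/d$ of its period. Then $g^d$ differs from the class of $A$ by an element with a fixed point, which has finite order. So $d\,\epsilon(g)=\lambda$. Since $\lambda$ is prime to $q$, we have $d=1$. A generator of $C$ thus has fixed set $A$, and $K$ has period $q$.

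\medskip\noindent\textbf{Step 4: prime knots.}
Suppose that $K$ is prime and only the weakened condition holds. Step 1 gives $\sigma$ with $\sigma(m)$ conjugate to $m$. Compose with an inner automorphism to get $\sigma'$ fixing $m$. We show that $\sigma'(l)=l$, so that Steps 2 and 3 apply.

The root piece is not a composing space, so $m$ is not a fiber. By (P2), $m$ fixes only the root vertex, and its centralizer is $\overline P$. Hence $\sigma'$ preserves both. If $M$ is Seifert, then $\sigma'$ preserves $\cl h$, on which $\epsilon$ is injective. So it fixes $h$, and therefore $l$.

If $M$ is hyperbolic, (P3) gives $\sigma'(P)=P$, so that $\sigma'(l)=l^{\pm1}$. Suppose that the sign is negative. Then $H^2(C;P)=H^2(C;\Z m)$, and the class of the peripheral extension $\wh\pi\rtimes\Z/q$ vanishes as in Step 2. Proposition \ref{prop:realize} gives a diffeomorphism of $X$ of finite order which acts on $\partial X$ as a reflection fixing two meridians. Its square is the identity on $\partial X$, and hence on $X$. It extends to an involution of $S^3$ whose fixed set is a $2$--sphere meeting $K$ in two points. Then $K$ is the sum of a knot and its reflection, which is impossible for a nontrivial prime knot. \qed

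\section{Examples}\label{sec:ex}

These two examples prove Theorem \ref{thm:sharp}.

\subsection{The square knot}
There is an isomorphism between the groups of the square knot and the granny knot which preserves the meridian. It preserves all twisted polynomials. The granny knot has period $2$, so the square knot satisfies the weakened condition for $q=2$.

The square knot does not have period $2$; compare Sakuma \cite{Sa}. Such a period would give a peripheral extension with trivial action on $P$ and $\beta\ne0$. By \eqref{eq:comp} it would exchange the two summands, preserving their meridians and longitudes. By Lemma \ref{lem:iso} the trefoil would then be amphichiral.

\subsection{Cables}
Let $J$ be any nontrivial knot, and let $K$ be its cable with $w=p$ and $r=1$. This knot is prime. Its group is obtained from that of $J$ by adjoining a generator $x$ and the relation $x^p=h$. Here $\epsilon(x)=1$, and $\epsilon$ restricts to $p$ times the abelianization of the group of $J$. Fox calculus gives, for every $\rho$,
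\[
W_{K,\rho}(t)\,\det(I-t\rho(x))\doteq W_{J,\rho}(t^p)\,\det(I-t^p\rho(h)).
\]
Over a finite field of characteristic $p$, a series in $t^p$ is a $p$th power. So over $\Z$ or such a field the condition holds with $\sigma=1$, $a=x$ and $\lambda=1$.

If $K$ had period $p$, Case 3 of Proposition \ref{prop:realize} would give $u_0=\theta h$ and $u_1=\theta h=\theta m_1$, with $\theta\ne0$. The exterior of $J$ would then have a symmetry of order $p$ rotating each meridian. This would extend to a periodic map of $S^3$ with fixed set $J$, contrary to the Smith conjecture \cite{MB}.

For these knots the obstruction comes from the nilpotent elements of $\Z[\zeta_N]/(p)$, which entered the proof of Lemma \ref{lem:count} through $\eta$.

\section{Freely periodic knots}\label{sec:free}

A knot has \emph{free period} $q$ if it is preserved by a free action of $\Z/q$ on $S^3$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
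A free action restricts to translations of $\partial X$, and is free on $K$. So some generator has a lift $g\in\pi_1(X/(\Z/q))$ which commutes with $P$ and satisfies $g^q=m^rl$. If a prime $p$ divided both $r$ and $q$, then $\epsilon$ would extend to the group of $X/(\Z/p)$. We saw in Step 3 of Section \ref{sec:main} that this is impossible. Conjugation by $g$ induces the required automorphisms.

Conversely, the limit argument of Step 1 gives an automorphism $\psi$ of $\wh\pi$ which fixes $m$ and $l$, and whose $q$th power is conjugation by $m^rl$. Adjoin to $\wh\pi$ an element $g$ acting as $\psi$, with $g^q=m^rl$. This is a peripheral extension with class $rm+l$. By Proposition \ref{prop:realize}, $\Z/q$ acts on $X$, and a generator translates $\partial X$ by $(rm+l)/q$. The action extends to $S^3$, and is free on the solid torus around $K$.

Suppose that a subgroup of prime order $p$ had a fixed point in $X$. Its extension of $\pi$ would split, so its class in $H^2(\Z/p;H_1(X))=\Z/p$ would vanish. That class is $r$, which is prime to $p$. Hence the action is free.
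\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} I Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013) 1045--1087.
\bibitem{AFW} M Aschenbrenner, S Friedl, H Wilton, \emph{$3$--manifold groups}, European Math. Soc. (2015).
\bibitem{BS} I Biswas, S Singh, \emph{Recognizing oriented knots from finite quotients with one marked element}, arXiv:2610.13260.
\bibitem{BR} K Boyle, N Rouse, \emph{Freely $2$--periodic knots have two canonical components}, arXiv:2403.07157.
\bibitem{Bu} R Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006) 319--359.
\bibitem{DL} J\,F Davis, C Livingston, \emph{Alexander polynomials of periodic knots}, Topology 30 (1991) 551--564.
\bibitem{DY} J Dubois, Y Yamaguchi, \emph{The twisted Alexander polynomial for finite abelian covers over three manifolds with boundary}, Algebr. Geom. Topol. 12 (2012) 791--804.
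\bibitem{El} R Elliot, \emph{Alexander polynomials of periodic knots: a homological proof and twisted extension}, arXiv:0911.2273.
\bibitem{FV1} S Friedl, S Vidussi, \emph{Twisted Alexander polynomials detect fibered $3$--manifolds}, Ann. of Math. 173 (2011) 1587--1643.
\bibitem{FV2} S Friedl, S Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. 707 (2015) 87--102.
\bibitem{FV3} S Friedl, S Vidussi, \emph{A survey of twisted Alexander polynomials}, in: The mathematics of knots, Springer (2011) 45--94.
\bibitem{GL} C\,McA Gordon, J Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989) 371--415.
\bibitem{HWZ} E Hamilton, H Wilton, P Zalesskii, \emph{Separability of double cosets and conjugacy classes in $3$--manifold groups}, J. London Math. Soc. 87 (2013) 269--288.
\bibitem{Ha} R Hartley, \emph{Knots with free period}, Canad. J. Math. 33 (1981) 91--102.
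\bibitem{HLN} J\,A Hillman, C Livingston, S Naik, \emph{Twisted Alexander polynomials of periodic knots}, Algebr. Geom. Topol. 6 (2006) 145--169.
\bibitem{Ji} B Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996) 151--185.
\bibitem{JG} B Jiang, J Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. 160 (1993) 67--89.
\bibitem{KL} P Kirk, C Livingston, \emph{Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999) 635--661.
\bibitem{Lin} X-S Lin, \emph{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) 17 (2001) 361--380.
\bibitem{Liu} Y Liu, \emph{Mapping classes are almost determined by their finite quotient actions}, arXiv:1906.03602.
\bibitem{MB} J\,W Morgan, H Bass (editors), \emph{The Smith conjecture}, Academic Press (1984).
\bibitem{Mu} K Murasugi, \emph{On periodic knots}, Comment. Math. Helv. 46 (1971) 162--174.
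\bibitem{PW} P Przytycki, D\,T Wise, \emph{Mixed $3$--manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018) 319--347.
\bibitem{Ri} L Ribes, \emph{Profinite graphs and groups}, Springer (2017).
\bibitem{Sa} M Sakuma, \emph{Periods of composite links}, Math. Sem. Notes Kobe Univ. 9 (1981) 445--452.
\bibitem{Sc} C Scheiderer, \emph{The structure of some virtually free pro-$p$ groups}, Proc. Amer. Math. Soc. 127 (1999) 695--700.
\bibitem{Se} J-P Serre, \emph{Linear representations of finite groups}, Springer (1977).
\bibitem{SW} D\,S Silver, S\,G Williams, \emph{Twisted Alexander polynomials detect the unknot}, Algebr. Geom. Topol. 6 (2006) 1893--1901.
\bibitem{Tr} H\,F Trotter, \emph{Periodic automorphisms of groups and knots}, Duke Math. J. 28 (1961) 553--557.
\bibitem{Tu} V Turaev, \emph{Introduction to combinatorial torsions}, Birkh\"auser (2001).
\bibitem{Wa} M Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994) 241--256.
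\bibitem{Wi} G Wilkes, \emph{Profinite completions, cohomology and JSJ decompositions of compact $3$--manifolds}, New Zealand J. Math. 48 (2018) 101--113.
\bibitem{WZ1} H Wilton, P Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010) 29--45.
\bibitem{WZ2} H Wilton, P Zalesskii, \emph{Distinguishing geometries using finite quotients}, Geom. Topol. 21 (2017) 345--384.
\bibitem{WZ3} H Wilton, P Zalesskii, \emph{Profinite detection of $3$--manifold decompositions}, Compos. Math. 155 (2019) 246--259.
\bibitem{Xu1} X Xu, \emph{Profinite almost rigidity in $3$--manifolds}, arXiv:2410.16002.
\bibitem{Xu2} X Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.
\end{thebibliography}

\end{document}
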